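\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\uv}{\underline v}
\newcommand{\uu}{\underline u}
\newcommand{\wh}{\widehat}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title[Slowly varying, ill prepared data]{Global solutions to the Navier--Stokes equations with slowly varying, ill prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier--Stokes equations in $\R^3$ with initial data $(v_0^h+\e Aw_0^h,Aw_0^3)(x_h,\e x_3)$. Chemin and Gallagher proved that the solution is global when $A=1$ and $\e$ is small. We show that it is global, with a horizontal part close to a two dimensional flow, for $A$ up to any multiple of $|\log\e|$ if the profiles are smooth. Under a mild low frequency condition, we reach $c\e^{-\theta}$ if they are Gevrey of order $1/\theta$ in $x_3$, and $c\e^{-1}|\log\e|^{-1/2}$ if they are analytic in $x_3$. The profiles may be arbitrarily large. The first two ranges are optimal for this conclusion: beyond them, a Kelvin--Helmholtz instability can make the horizontal velocity unbounded as $\e\to0$. For $A=1/\e$, the uniform bounds of the analytic case fail for every Schwartz profile with $w_0^3\not\equiv0$.
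\end{abstract}

\maketitle

\section{Introduction}

This paper asks how large the vertical component of a slowly varying velocity field may be, if the flow it generates is to remain smooth and almost two dimensional. The flow obeys the incompressible Navier--Stokes equations in $\R^3$,
$$
(NS)\qquad \partial_tu+u\cdot\nabla u-\Delta u=-\nabla p,\qquad \dive u=0,\qquad u_{|t=0}=u_0 .
$$
We write $u=(u^h,u^3)$ and $x=(x_h,x_3)$, and we call a function \emph{smooth} if it belongs to $H^s(\R^3)$ for all $s$. A smooth, divergence free $u_0$ generates a unique maximal smooth solution. That solution can be continued as long as it is bounded, and it is unique among bounded mild solutions. It is global if $u_0$ is small in a scale invariant space such as $BMO^{-1}$ (see \cite{KT}).

We consider the large data
\begin{equation}\label{data}
u_0^\e(x)=(v_0^h+\e Aw_0^h,\ Aw_0^3)(x_h,\e x_3),\qquad \dive_hv_0^h=0,\quad\dive w_0=0,
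\end{equation}
where the profiles $v_0^h$ and $w_0$ are smooth. The starting point is the following result of Chemin and Gallagher.

\begin{theo}[\cite{CG}]\label{thCG}
Assume that $v_0^h$ and all its derivatives belong to $L^2(\R_{x_3};\dot H^{-1}(\R^2))$, and that $A=1$. For small $\e$, the data \eqref{data} generate a global smooth solution.
\end{theo}

Other proofs and variants can be found in \cite{CZ,GY,LZ}. The ``ill prepared'' case, where $A$ is a negative power of $\e$, was raised as a problem in \cite{CG}. It has been studied for $v_0^h=0$ and for small profiles $w_0$ which are analytic in $x_3$. Chemin, Gallagher and Paicu \cite{CGP} reached $A=1/\e$ in the domain $\mathbb T^2\times\R$. In $\R^3$, Paicu and Z.~Zhang reached $A=\e^{-1/2}$ in \cite{PZ1}, and $A=\e^{-\beta}$ for any $\beta<1$ in \cite{PZ2}. Chen, Han and Lei \cite{CHL} treated $A=1/\e$ in dimensions four and higher, and pointed out that the case of $\R^3$ is open. Without analyticity, the amplitudes known to us are small powers of a logarithm. Liu, Paicu and P.~Zhang \cite{LPZ} allow $A=|\log\e|^\beta$ with $\beta<1/4$ and a large $v_0^h$. The recent criterion of Fujii \cite{Fu} gives any $\beta<1/2$ when $v_0^h=0$.

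To state our results, let $V(t,x_h,y)$ be the solution of the two dimensional Navier--Stokes equations with data $v_0^h(\cdot,y)$, where $y\in\R$ is a parameter. We say that an amplitude $A_\e$ is \emph{admissible} if, for small $\e$ and all $|A|\le A_\e$, the data \eqref{data} generate a global smooth solution $u^\e$, and
\begin{equation}\label{adm}
\lim_{\e\to0}\ \sup_{|A|\le A_\e}\ \sup_{t\ge0,\ x\in\R^3}\big|u^{\e,h}(t,x)-V(t,x_h,\e x_3)\big|=0 .
\end{equation}

\begin{theo}\label{thsmooth}
For all smooth profiles and all $K>0$, the amplitude $A_\e=K|\log\e|$ is admissible.
\end{theo}

A \emph{weight} is a continuous, concave, nondecreasing function $\Phi$ on $\R^+$ with $\Phi(0)=0$.

\begin{theo}\label{thPhi}
Let $\Phi$ be an unbounded weight. Assume that $e^{\Phi(|D_3|)}v_0^h$ and $e^{\Phi(|D_3|)}w_0$ are smooth, and that for some $\delta>0$
\begin{equation}\label{low}
|D_h|^{-\delta}w_0^h\in L^2(\R^3)\quad\text{and}\quad |D_h|^{-1-\delta}w_0^3\in L^2(\R^3).
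\end{equation}
Then there is $c>0$ such that the following amplitude is admissible:
$$
A_\e=c\,\min\bigg\{\Phi(1/\e),\ \Big(\frac{\Phi(1/\e)}{\e|\log\e|}\Big)^{1/2}\bigg\}.
$$
\end{theo}

The next theorem is a converse to these two statements.

\begin{theo}\label{thsharp}
There is an absolute constant $C_0$ with the following property. Let $\Phi$ be a weight, possibly zero, and let $A_\e$ satisfy
$$
A_\e\ge C_0\Phi(1/\e),\qquad A_\e/|\log\e|\to\infty,\qquad \e A_\e\to0 .
$$
Then there exist a divergence free Schwartz field $w_0$ with $e^{\Phi(|D_3|)}w_0$ smooth, a sequence $\e_j\to0$ and times $t_j\le1$ such that the solution with data \eqref{data}, $v_0^h=0$ and $A=A_{\e_j}$, is smooth on $[0,t_j]$ and satisfies
$$
\|u^{\e_j,h}(t_j)\|_{L^\infty}\ge A_{\e_j}^{1/8}.
$$
In particular $A_\e$ is not admissible.
\end{theo}

\noindent{\bf Remarks}
\begin{itemize}
\item Theorem \ref{thsmooth} contains Theorem \ref{thCG} and removes its $\dot H^{-1}$ assumption. It is optimal, by Theorem \ref{thsharp} with $\Phi=0$.
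\item Condition \eqref{low} holds for every divergence free Schwartz field, because such a field satisfies $\int w_0^3\,dx_h=0$.
\item If $\Phi(k)\lesssim k/\log k$ at infinity, the amplitude in Theorem \ref{thPhi} is of the order of $\Phi(1/\e)$, and Theorem \ref{thsharp} shows that this order is optimal. In particular, for $0<\beta<1$, the amplitude $\e^{-\beta}$ is admissible for the Gevrey weights $\Phi(k)=k^\theta$ with $\beta<\theta\le1$. It is in general not admissible when $\theta<\beta$.
\item For analytic profiles, $\Phi(k)=ak$, we obtain $A_\e=c\e^{-1}|\log\e|^{-1/2}$. Some loss with respect to $1/\e$ is unavoidable in our estimates, as the following proposition shows.
\end{itemize}

\begin{prop}\label{propend}
Let
$$
J_\e=\sup_{t\le1/\e}\sqrt{1+t}\,\|u^{\e,h}(t)\|_{L^\infty}+\int_0^{1/\e}\|\partial_3u^{\e,3}(t)\|_{L^\infty}dt,
$$
with $J_\e=\infty$ if the solution is not smooth up to time $1/\e$.

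{\rm(i)} In Theorem \ref{thPhi} with $\Phi(k)=ak$, the quantity $J_\e$ stays bounded as $\e\to0$.

{\rm(ii)} If $w_0$ is a Schwartz field with $w_0^3\not\equiv0$ and if $A=1/\e$, then $J_\e\to\infty$.
\end{prop}

Two questions remain open. Our negative results concern the uniform bounds, and they do not decide whether the solutions above the threshold are global. Also, in the analytic case we do not prove that the exponent $1/2$ of the logarithm is optimal.

The comparison with $V$ comes from \cite{CG}. The use of a decreasing radius of analyticity, combined with the identity $\partial_3u^3=-\dive_hu^h$, comes from \cite{Ch,CGP}. The proof of Theorem \ref{thsharp} uses the classical instability of a round jet \cite{BG}, an indefinite Lyapunov form as in \cite{DK}, and high order expansions in the manner of Grenier \cite{Gr}. A similar competition between instability and Gevrey regularity is known for boundary layers \cite{GMM}.

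\smallskip
{\bf Structure of the paper:} Section \ref{sec2} derives Theorems \ref{thsmooth} and \ref{thPhi} from three lemmas, which are proved in Section \ref{sec3}. Theorem \ref{thsharp} is proved in Section \ref{sec4}, and Proposition \ref{propend} in Section \ref{sec5}.

\smallskip
{\bf Notation:} The Fourier variable is $\xi=(\zeta,k)\in\R^2\times\R$. The Leray projectors in three and two dimensions are $\PP$ and $\PP_h$. We set $\ell=\ell_t=\sqrt{1+t}$ and $L=|\log\e|$. The symbol $\lesssim$ hides a constant independent of $\e$, and $O(\e^\infty)$ means $O(\e^j)$ for every $j$.

\section{Proof of the existence theorems}\label{sec2}

We cut off the high vertical frequencies of the profiles. The truncated data are analytic, and we solve $(NS)$ for them until a time $T$ at which viscosity has made the flow small. This is our approximate solution. The discarded part of the data is amplified at most by a factor $e^{CA_\e}$, which is compensated by the regularity of the profiles.

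Let $n\ge3$ be an integer. We take $n=7$ everywhere except in Lemma \ref{lemsmall}. For a function $F$ of $\zeta$, let $\|F\|_{(r)}$ be its $L^2$ norm on the ring $r\le|\zeta|\le2r$, and let
$$
[F]_t=\sup_{r>0}\,(1+\ell_tr)^n\|F\|_{(r)} .
$$
For functions on $\R^3$, and on $I\times\R^3$ with $I$ a time interval, we define
$$
\|f\|_{Y_t}=\int_\R[\wh f(\cdot,k)]_t\,dk,\qquad
\|f\|_{X(I)}=\int_\R\sup_{t\in I}\,[\wh f(t,\cdot,k)]_t\,dk,\qquad X=X(\R^+).
$$
These norms are invariant under dilations in $x_3$. Summing over dyadic rings, and using the Cauchy--Schwarz inequality in $k$, we get
\begin{equation}\label{emb}
\|\nabla_h^jf\|_{L^\infty}\lesssim\ell_t^{-1-j}\|f\|_{Y_t}\quad(0\le j\le n-2),\qquad
\|f\|_{Y_t}\lesssim\ell_t^n\|f\|_{H^{n+1}} .
\end{equation}
Treating the cases $r\le1$ and $r\ge1$ separately, we also get
\begin{equation}\label{free}
[e^{-t|\zeta|^2}F]_t\lesssim\ell_t^{-\beta}\big\|(|\zeta|^{-\beta}+|\zeta|^n)F\big\|_{L^2}\qquad(0\le\beta\le2).
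\end{equation}
For $0\le s<t$ we set
$$
K_\beta(t,s)=\frac1{\ell_s^2}\Big(\frac{\ell_s}{\ell_t}\Big)^\beta\Big(1+\frac{\ell_s}{\sqrt{t-s}}\Big).
$$

The first lemma concerns the two dimensional flow.

\begin{lemma}\label{lem2D}
The field $V$ belongs to $X$. Given $\delta_0,\Lambda>0$, there are positive constants $M,T_0,\rho_0$ with the following property. Let $0<\rho\le\rho_0$, and let $\tilde v_0$ be a smooth horizontal field with bounded vertical spectrum such that
$$
\dive_h\tilde v_0=0,\qquad\|\tilde v_0-v_0^h\|_{Y_0}\le\rho_0,\qquad\|\langle D_3\rangle^2e^{\rho|D_3|}\tilde v_0\|_{Y_0}\le\Lambda .
$$
Then the two dimensional solution $\uv$ with data $\tilde v_0$ satisfies $\|\uv-V\|_X\le M\|\tilde v_0-v_0^h\|_{Y_0}$ and
\begin{equation}\label{2Dbounds}
\|\langle D_3\rangle^2e^{\rho|D_3|}\uv\|_X\le M,\qquad\|e^{\rho|D_3|}\uv\|_{X([T_0,\infty[)}\le\delta_0 .
\end{equation}
\end{lemma}

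Set $\uu(t,x)=(\uv(t,x_h,\e x_3),0)$. Let $\tau,m_h,m_3$ be positive $C^1$ functions on $[0,T]$ such that
\begin{equation}\label{weights}
\tau\le\rho/\e,\quad\tau'<0,\quad\e\ell m_3\le m_h,\quad
\ell^{1/4}m_h\text{ and }\ell^{5/4}m_3\text{ are nondecreasing}.
\end{equation}
Let $E$ be the space of divergence free fields on $[0,T]\times\R^3$ with the norm
$$
\|w\|_E=\|m_h^{-1}e^{\tau|D_3|}w^h\|_{X([0,T])}+\|m_3^{-1}e^{\tau|D_3|}w^3\|_{X([0,T])} .
$$
Let $\kappa$ be the supremum over $t\in[0,T]$ of
\begin{equation}\label{kappa}
m_h+\frac{m_h+\sqrt{\e\ell}}{m_3}+\frac1{m_3}\int_0^tK_1(t,s)(m_hm_3)(s)\,ds+\frac1{m_h}\sup_{s\le t}\frac{m_hm_3}{\ell|\tau'|}(s).
\end{equation}

\begin{lemma}\label{lemapp}
There is an absolute constant $\delta_1>0$ such that the following holds. Assume \eqref{2Dbounds} with $\delta_0\le\delta_1$, and assume \eqref{weights}. Let $w_{in}$ be smooth and divergence free, with $\|e^{t\Delta}w_{in}\|_E\le\Lambda$. There are positive constants $\kappa_0$ and $C_*$, depending only on $M,T_0,\Lambda$, such that if $\kappa\le\kappa_0$, then the solution of $(NS)$ with data $\uu(0)+w_{in}$ is smooth on $[0,T]$ and equals $\uu+w$ with $\|w\|_E\le C_*$. If $\uv=0$, then also $\|w-e^{t\Delta}w_{in}\|_E\le C_*\kappa$.
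\end{lemma}

\begin{lemma}\label{lemsmall}
Take $n=3$. There is an absolute constant $\delta_2>0$ such that any smooth solution of $(NS)$ with $\|u(T)\|_{Y_T}\le\delta_2$ for some $T$ is global, and satisfies $\|u(t)\|_{L^\infty}\lesssim\ell_t^{-1}$ for $t\ge T$.
\end{lemma}

We admit these lemmas for now and choose the parameters. Let $\tilde v_0$ and $\tilde w_0$ be obtained from $v_0^h$ and $w_0$ by restricting their Fourier transforms to $|k|\le N$, and let
$$
w_{in}=A(\e\tilde w_0^h,\tilde w_0^3)(x_h,\e x_3),\qquad|A|\le A_\e,\qquad\eta=\e A_\e .
$$
In both cases below $N\to\infty$, so that $\tilde v_0\to v_0^h$ in $Y_0$. The constant $\Lambda$ will depend only on the profiles and on $\Phi$. Together with $\delta_0=\min(\delta_1,\delta_2/3)$, it determines $M,T_0,\rho_0,\kappa_0$ and $C_*$. The function $m_3$ will be decreasing, and we define $T$ by
$$
m_3(T)=c_2:=\delta_2/(3C_*).
$$

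\smallskip\noindent{\bf The parameters for Theorem \ref{thsmooth}.} We take
$$
N=\e^{-1/2},\quad\rho=\e^{1/2},\quad m_h=\e^{1/2},\quad m_3=A_\e\ell^{-1/3},\quad\tau=\e^{-1/2}\Big(1-\frac t{2T}\Big).
$$
Then $\ell_T=(A_\e/c_2)^3$. Hence \eqref{weights} holds for small $\e$, and $\kappa$ is at most $\e^{1/2}$ times a power of $L$. The divergence free condition gives $|k||\wh w_0^3|\le|\zeta||\wh w_0^h|$, whence
$$
|\zeta|^{-1/3}|\wh w_0^3|\le|k|^{-1/3}|\wh w_0| .
$$
The function $|k|^{-1/3}$ is locally square integrable, and $e^{\rho|k|}\le e$ for $|k|\le N$. So the bounds involving $\Lambda$ follow from \eqref{emb} and from \eqref{free}, used with $\beta=0$ for $w_0^h$ and $\beta=1/3$ for $w_0^3$.

\smallskip\noindent{\bf The parameters for Theorem \ref{thPhi}.} By H\"older's inequality in Fourier variables, we may replace $\Phi$ by a small multiple of itself, and decrease $\delta$, so that $\delta\le1/4$ and
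$$
e^{\Phi(|D_3|)}|D_h|^{-\delta}w_0^h\quad\text{and}\quad e^{\Phi(|D_3|)}|D_h|^{-1-\delta}w_0^3\quad\text{are smooth.}
$$
Take $N=1/\e$ and $\rho=c_0\e\Phi(1/\e)$, with $c_0\le1$ so small that $\rho\le\min(1,\rho_0)$ for $\e\le1$. By concavity, $\rho|k|\le\Phi(|k|)$ for $|k|\le N$. Define
$$
b_h=\min\big(1,(\rho L)^{-1/2}\big),\qquad b_3=\frac1{Lb_h},\qquad A_\e=\frac{c_1\rho b_h}\e,
$$
where $c_1$ is a small constant. This $A_\e$ is comparable to the amplitude in the statement, and it tends to infinity. We have $b_3\le b_h\le1$ and $\eta\le c_1b_3\le c_1L^{-1/2}$. We take
\begin{gather*}
m_h=\eta(\ell^{-\delta}+b_h),\qquad m_3=A_\e\ell^{-1}(\ell^{-\delta}+b_3),\\
\tau(t)=\frac\rho\e\Big(1-\frac\delta8\int_0^t\ell_s^{-2}\Big(\ell_s^{-\delta}+\frac1L\Big)ds\Big).
\end{gather*}
Since $\ell_T\le2A_\e/c_2$, we have $\e\ell_T\to0$. Thus $\log(1+T)\le2L$ and $\tau\ge\rho/(2\e)$, and \eqref{weights} holds. The bounds involving $\Lambda$ follow from \eqref{emb} and from \eqref{free} with $\beta=\delta$ and $\beta=1+\delta$.

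The first two terms in \eqref{kappa} tend to zero. For the other two we use
$$
(\ell^{-\delta}+b_h)(\ell^{-\delta}+b_3)\le3(\ell^{-\delta}+1/L).
$$
It gives
\begin{gather*}
\int_0^tK_1m_hm_3\,ds\lesssim\frac{\eta A_\e}{\ell_t}\int_0^t\Big(\frac{\ell_s^{-\delta}+1/L}{\ell_s^2}+\frac1{\ell_s\sqrt{t-s}}\Big)ds\lesssim\frac{\eta A_\e}{\ell_t}\le c_1m_3(t),\\
\frac{m_hm_3}{\ell|\tau'|}(s)\lesssim\frac{\eta^2}\rho=c_1\eta b_h\le c_1m_h(t).
\end{gather*}
The implicit constants depend only on $\delta$. Hence $\kappa\le\kappa_0$ if $c_1$ and $\e$ are small.

\smallskip\noindent{\bf Conclusion of the proof of Theorems \ref{thsmooth} and \ref{thPhi}.} In both cases $T\to\infty$ and $\sup m_h\to0$, and for small $\e$
$$
\tau\ge1,\quad T\le\e^{-2},\quad m_3\le2A_\e\ell^{-1/3},\quad\log(1+T)+\ell_T(\e+\sup m_h)\le A_\e .
$$
Let $u_{app}=\uu+w$ be the solution given by Lemma \ref{lemapp}. We estimate its derivatives of order one to five with \eqref{emb}. Since $\tau\ge1$, the exponential weight absorbs vertical derivatives. If at least one derivative is horizontal, we get the bound $C(1+m_3)\ell^{-2}$. If all are vertical, we use $\partial_3w^3=-\dive_hw^h$ and get $C(\e+m_h)\ell^{-1}$. Therefore
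$$
\int_0^T\|\nabla u_{app}\|_{W^{4,\infty}}dt\le CA_\e,
$$
where $C$ depends only on $M$ and $C_*$.

The difference $R=u^\e-u_{app}$ satisfies the standard $H^4$ energy inequality
$$
\frac d{dt}\|R\|_{H^4}^2\le C\|\nabla u_{app}\|_{W^{4,\infty}}\|R\|_{H^4}^2+C\|R\|_{H^4}^4 .
$$
In the first case, $\|R(0)\|_{H^4}=O(\e^\infty)$ and $e^{CA_\e}=\e^{-CK}$. In the second case, $\|R(0)\|_{H^4}=e^{-\Phi(1/\e)}O(\e^\infty)$, and $e^{CA_\e}\le e^{\Phi(1/\e)}$ if $c_1$ is small. Since $T\le\e^{-2}$, Gronwall's lemma and a continuity argument show that $u^\e$ is smooth on $[0,T]$, with
$$
\sup_{t\le T}\|R(t)\|_{H^4}=O(\e^\infty).
$$
For small $\e$ we have $T\ge T_0$. So, with $n=3$ and by \eqref{emb},
$$
\|u^\e(T)\|_{Y_T}\le\delta_0+C_*\big(m_h(T)+c_2\big)+O(\e^\infty)\le\delta_2 ,
$$
and $u^\e$ is global by Lemma \ref{lemsmall}.

It remains to check \eqref{adm}. For $t\le T$, the difference is at most a constant times $\|\uv-V\|_X+m_h+\|R\|_{H^4}$, which tends to zero. For $t\ge T$, both $u^\e$ and $V$ are $O(\ell_T^{-1})$. \qed

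\section{Estimates on the approximate solution}\label{sec3}

We begin with estimates in the horizontal frequency.

\begin{lemma}\label{lemprod}
Let $s<t$ and $[F]_s,[G]_s\le1$. Set $P=|F|*|G|$, $P'=|F|*|\zeta G|$ and $g=e^{-(t-s)|\zeta|^2}$. Then
\begin{gather}
[g^{1/2}F]_t\lesssim1,\qquad[P]_s+[|\zeta|^{-1}P']_s\lesssim\ell_s^{-1},\qquad[|\zeta|^{-1/2}P]_s\lesssim\ell_s^{-1/2},\label{p1}\\
[g|\zeta|P]_t\lesssim K_{3/2}(t,s),\qquad[gP']_t\lesssim K_1(t,s),\qquad[gP]_t\lesssim\ell_sK_{1/2}(t,s).\label{p2}
\end{gather}
\end{lemma}

\begin{proof}
We claim that, with $x=\ell_sr$,
\begin{equation}\label{rings}
\|P\|_{(r)}\lesssim\ell_s^{-1}x^{1/2}(1+x)^{-n-1/2},\qquad\|P'\|_{(r)}\lesssim\ell_s^{-2}x(1+x)^{-n}.
\end{equation}
By scaling we may assume that $\ell_s=1$. Then $F$ and $G$ are bounded in $L^1\cap L^{8/5}$, and $\zeta G$ is bounded in $L^1\cap L^2$.

If $r\ge1$, one of the two frequencies in the convolution has modulus at least $r/2$, and \eqref{rings} follows from $L^1*L^2\subset L^2$. Let $r\le1$. The inclusion $L^{8/5}*L^{8/5}\subset L^4$ gives $\|P\|_{(r)}\lesssim r^{1/2}$. To estimate $P'$, split $F$ at frequency $4r$. The low part has $L^1$ norm $O(r)$, so it contributes $O(r)$. For the high part, the frequencies of $F$ and $G$ are comparable. By the Cauchy--Schwarz inequality on dyadic rings, its contribution is bounded pointwise by $C\sum_{j\in\mathbb Z}2^j(1+2^j)^{-2n}$, hence by $Cr$ in the norm $\|\cdot\|_{(r)}$. This proves \eqref{rings}.

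Since $1+\ell_tr\le(1+\ell_sr)(1+r\sqrt{t-s})$, we have
$$
(1+\ell_tr)^ne^{-(t-s)r^2/2}\lesssim(1+\ell_sr)^n .
$$
Together with \eqref{rings}, this gives \eqref{p1}. For \eqref{p2}, put $\omega=\ell_s/\sqrt{t-s}$ and note that, for $1/2\le\beta\le3/2$,
$$
\sup_{x>0}\ x^\beta(1+x)^{1-\beta}e^{-x^2/(2\omega^2)}\lesssim\Big(\frac\omega{1+\omega}\Big)^\beta(1+\omega)\le\ell_s^2K_\beta(t,s).\qedhere
$$
\end{proof}

A direct computation shows that $\sup_t\int_0^tK_{1/4}(t,s)\,ds<\infty$. Under \eqref{weights},
\begin{equation}\label{mono}
\begin{aligned}
K_\beta(t,s)m_h(s)&\le K_{1/4}(t,s)m_h(t)\qquad(\beta\ge1/2),\\
K_{3/2}(t,s)m_3(s)&\le K_{1/4}(t,s)m_3(t).
\end{aligned}
\end{equation}
Let $\chi(t)=e^{\lambda\min(t,T_0)}$ with $\lambda\ge1$. As $K_{1/4}(t,s)\le1+(t-s)^{-1/2}$, we have
\begin{equation}\label{absorb}
M\sup_t\int_0^{\min(t,T_0)}K_{1/4}\frac{\chi(s)}{\chi(t)}ds+\delta_0\sup_t\int_0^tK_{1/4}\frac{\chi(s)}{\chi(t)}ds\lesssim M\lambda^{-1/2}+\delta_0 .
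\end{equation}

The variable $k$ is always handled in the same way. Each factor of a product is bounded, uniformly in time, by an integrable function of $k$ times its time weight. The product is then controlled by the convolution of these two functions. The weight $e^{\tau|k|}$ is compatible with this, because $|k|\le|k'|+|k-k'|$ and $\tau$ decreases. We shall therefore display only the time integrals.

\begin{proof}[Proof of Lemma \ref{lemsmall}]
We have $|\xi|e^{-(t-s)|\xi|^2}\lesssim(t-s)^{-1/2}g^{1/2}$. By \eqref{p1}, the heat flow maps $Y_T$ to $X([T,\infty[)$, and the bilinear term of Duhamel's formula is bounded on the latter space with norm at most
$$
C\sup_t\int_0^t(t-s)^{-1/2}\ell_s^{-1}ds\le C\pi .
$$
Picard iteration gives a mild solution in $X([T,\infty[)$. By \eqref{emb} it is $O(\ell_t^{-1})$, and so it coincides with $u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2D}]
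For fixed $y$, let $\|f\|_{\mathcal E}^2=\sup_t\|f\|^2_{L^2(\R^2)}+\int_0^\infty\|\nabla_hf\|_{L^2(\R^2)}^2dt$. This norm controls the $L^4(\R^+\times\R^2)$ norm. Differentiate the equation in $(x_h,y)$. The energy estimate and Gronwall's lemma give
$$
\|\partial^\alpha V\|_{\mathcal E}\le C_\alpha\Big(\|\partial^\alpha v_0^h(\cdot,y)\|_{L^2}+\sum_{0<\beta<\alpha}\|\partial^\beta V\|_{\mathcal E}\|\partial^{\alpha-\beta}V\|_{\mathcal E}\Big),
$$
where $C_\alpha$ depends only on $\alpha$ and $\sup_y\|v_0^h(\cdot,y)\|_{L^2}$. By induction, $y\mapsto\|\partial^\alpha V\|_{\mathcal E}$ belongs to $L^2\cap L^\infty$. So $V$ and $\partial_tV$ are bounded in every $H^s(\R^3)$, uniformly in time. In particular $V\in X(I)$ for every bounded interval $I$.

The energy of a finite energy solution in $\R^2$ tends to zero as $t\to\infty$ (see \cite{Wi}). By dominated convergence in $y$ and interpolation, $V(t)\to0$ in $H^8(\R^3)$, hence in $Y_0$. By \eqref{p2}, the operator
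$$
\cB_h(a,b)=-\int_0^te^{(t-s)\Delta_h}\PP_h\dive_h(a\otimes b)\,ds
$$
is bounded on $X$. We can thus apply Picard iteration to $V(T_1+\cdot)$ for large $T_1$. Since $\ell_t\le2\ell_{t-T_1}$ for $t\ge2T_1$, we obtain $\|V\|_{X([2T_1,\infty[)}\lesssim\|V(T_1)\|_{Y_0}$. It follows that $V\in X$ and that $\|V\|_{X([T_0,\infty[)}\to0$ as $T_0\to\infty$.

Fix $T_0$ so that this last norm is less than $\delta_0/4$, and also less than a small absolute constant. By \eqref{absorb}, for large $\lambda$ the operator $b\mapsto\cB_h(V,b)+\cB_h(b,V)$ has norm at most $1/2$ for the equivalent norm $\|b/\chi\|_X$. We apply the holomorphic implicit function theorem to the equation
$$
v=e^{t\Delta_h}f+\cB_h(v,v).
$$
It provides a holomorphic solution map $\mathcal S$ from a ball around $v_0^h$ in the complexified space $Y_0$ to $X$. After shrinking the ball, $\mathcal S$ has bounded first and second derivatives, and $\|\mathcal S(f)-V\|_X\le\delta_0/4$.

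For complex $\sigma$, let $f_\sigma=\tilde v_0(\cdot,\cdot+\sigma)$. This is an entire function of $\sigma$. For $|\sigma|\le\rho$, its first two derivatives are bounded by $\Lambda$ in $Y_0$. So $f_\sigma$ lies in the ball when $\rho_0$ is small. For real $\sigma$, uniqueness gives $\wh{\mathcal S(f_\sigma)}=e^{i\sigma k}\wh{\uv}$, and this identity extends to complex $\sigma$ by analytic continuation. We evaluate it, and its second derivative in $\sigma$, at $\sigma=\pm i\rho$. Since $e^{\rho|k|}\le e^{\rho k}+e^{-\rho k}$, this gives \eqref{2Dbounds}. The bound on $\uv-V$ is the Lipschitz property of $\mathcal S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemapp}]
We may assume that $\kappa\le1$. The equation for $w$ is
$$
w=e^{t\Delta}w_{in}+S+\cL w+\cQ(w,w).
$$
Here $S$, $\cL w$ and $\cQ(w,w)$ are the Duhamel integrals of
\begin{gather*}
\partial_3^2\uu+\PP_h\dive_h(\uu\otimes\uu)-\PP\dive(\uu\otimes\uu),\\
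-\PP\dive(\uu\otimes w+w\otimes\uu)\qquad\text{and}\qquad-\PP\dive(w\otimes w)
\end{gather*}
respectively. For a symmetric tensor $F$, the Fourier transform of $\PP\dive F$ is $i\big(\wh F\xi-|\xi|^{-2}(\xi\cdot\wh F\xi)\xi\big)$. In terms of the blocks of $F$, we infer that
\begin{equation}\label{symbol}
\begin{aligned}
|(\wh{\PP\dive F})^h|&\lesssim|\zeta||\wh{F^{hh}}|+|\wh{\partial_3F^{h3}}|+\frac{|k|}{|\zeta|}|\wh{\partial_3F^{33}}|,\\
|(\wh{\PP\dive F})^3|&\lesssim|\zeta|\big(|\wh{F^{hh}}|+|\wh{F^{h3}}|\big)+|\wh{\partial_3F^{33}}| .
\end{aligned}
\end{equation}

\emph{The source term.} The multiplier acting on $\uu\otimes\uu$ is $O(|k|)$ in the vertical component. In the horizontal component it is $O(|\zeta|k^2|\xi|^{-2})=O(|k|^{3/2}|\zeta|^{-1/2})$. Each factor $|k|$ produces a factor $\e$, by \eqref{2Dbounds}. Note that $\e\ell\le m_h/m_3\le1$. By \eqref{p1}, and up to constants depending on $M$, the components $S^h$ and $S^3$ are bounded respectively by
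$$
\int_0^t(\e^2+\e^{3/2}\ell_s^{-1/2})ds\lesssim(\e\ell_t)^{3/2}\le\kappa m_h(t),\qquad
\int_0^t\e\ell_s^{-1}ds\lesssim\e\ell_t\le\kappa m_3(t).
$$
Hence $\|S\|_E\le C_M\kappa$.

\emph{The linear term.} Here $F^{33}=0$ and $\partial_3F^{h3}=w^3\partial_3\uu-\uu\,\dive_hw^h$. By \eqref{symbol} and \eqref{p2}, the kernels of $\cL$ are the following, to be multiplied by the norm of $\uu(s)$, or of $\e^{-1}\partial_3\uu(s)$ for the second one:
$$
\begin{array}{ll}
w^h\to w^h:\ \ K_1m_h,&\qquad w^3\to w^h:\ \ K_{1/2}\,\e\ell_sm_3\le K_{1/2}m_h,\\[2pt]
w^3\to w^3:\ \ K_{3/2}m_3,&\qquad w^h\to w^3:\ \ K_{3/2}m_h\le\kappa K_{3/2}m_3 .
\end{array}
$$
Multiply $m_h$ and $m_3$ by $\chi$, and use \eqref{mono} and \eqref{absorb}. If $\delta_1$ is small and $\lambda=\lambda(M)$ is large, the two diagonal entries of $\cL$ have norm at most $1/4$. The other two have norms at most $CM$ and $CM\kappa$. For small $\kappa$, the operator $I-\cL$ is therefore invertible on $E$, and the norm of its inverse is bounded in terms of $M$ and $T_0$.

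\emph{The quadratic term.} We use $\partial_3(w^3)^2=-2w^3\dive_hw^h$, and the polarized form of this identity. By \eqref{symbol}, \eqref{p2} and $m_h\le m_3$, the vertical component is bounded by
$$
C\int_0^tK_1m_hm_3\,ds\le C\kappa m_3(t).
$$
In the horizontal component, the term $|\zeta||\wh{F^{hh}}|$ contributes $C\int_0^tK_{3/2}m_h^2\,ds\le C\kappa m_h(t)$. The two remaining terms are $|k||\wh{w^3w^h}|$ and $|k||\zeta|^{-1}|\wh{w^3\dive_hw^h}|$. They lose one vertical derivative, which is recovered from the decrease of $\tau$. Indeed, by \eqref{p1} their contribution is at most a constant times
$$
\int_0^t|k|e^{-(\tau(s)-\tau(t))|k|}\frac{m_hm_3}\ell(s)\,ds\le\kappa m_h(t)\int_0^t|k\tau'(s)|e^{-(\tau(s)-\tau(t))|k|}ds\le\kappa m_h(t).
$$
Thus $\cQ$ has norm at most $C\kappa$ on $E$.

For small $\kappa$, the contraction principle gives a solution $w$ with $\|w\|_E\le C_*$. The field $\uu+w$ is a bounded mild solution, so it is the smooth solution. If $\uv=0$, then $S$ and $\cL$ vanish, and the last assertion follows.
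\end{proof}

\section{The instability above the threshold}\label{sec4}

In this section we prove Theorem \ref{thsharp}. We write $A=A_\e$, so that $\e A\to0$ and $A/L\to\infty$. For divergence free fields $U$ and $z$, the fields $U\cdot\nabla z$ and $z\cdot\nabla U$ have the same divergence. The linearization of $(NS)$ around $U$ can thus be written
\begin{equation}\label{lin}
\partial_tz-\Delta z+U\cdot\nabla z+(2\PP-I)(z\cdot\nabla U)=0 .
\end{equation}
This equation makes sense for all vector fields $z$, and it preserves the condition $\dive z=0$.

Let $H=L^2(\R^2;\mathbb C^3)$, and let $\PP_1$ be the multiplier $\PP$ at $k=1$. For a jet $U=W(x_h)e_3$ and $z=e^{ix_3}Z(x_h)$, the inviscid part of \eqref{lin} is $\partial_tZ=\cL_0Z$, where
$$
\cL_0Z=-iWZ-(2\PP_1-I)\big((Z^h\cdot\nabla_hW)e_3\big).
$$

\begin{lemma}\label{lemjet}
There exist a real $W\in C_c^\infty(\R^2)$, a number $\gamma>0$, a Schwartz field $\Psi$ on $\R^2$ and a bounded selfadjoint operator $\cM$ on $H$ such that
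\begin{gather*}
\re(\cM\cL_0Z|Z)\ge\gamma(\cM Z|Z)+\tfrac14\|Z\|^2,\\
\re(\cM\Delta_hZ|Z)\ge c\|\nabla_hZ\|^2-C\|Z\|^2
\end{gather*}
for all $Z\in H^2(\R^2)$, and $(\cM Z_0|Z_0)>0$ for $Z_0=(\nabla_h,i)\times\Psi$.
\end{lemma}

\begin{proof}
Let $W=W(r)$ be radial and $\im\nu>0$. Suppose that $p(r)$ is regular at the origin, decays at infinity, and solves
$$
\big(r(W-\nu)^{-2}p'\big)'=r(W-\nu)^{-2}p .
$$
Set $Z^h=i\nabla_hp/(W-\nu)$ and $Z^3=i\dive_hZ^h$. Then
$$
i(W-\nu)Z+(Z^h\cdot\nabla_hW)e_3+(\nabla_h,i)p=0,\qquad(\nabla_h,i)\cdot Z=0,
$$
and so $\cL_0Z=-i\nu Z$.

For $W=\mathbf 1_{r<1}$, the solutions are the Bessel functions $I_0$ inside the jet and $K_0$ outside. Matching $p$ and $(W-\nu)^{-2}p'$ at $r=1$ gives
$$
\Big(\frac{1-\nu}\nu\Big)^2=\frac{I_0'(1)K_0(1)}{I_0(1)K_0'(1)}<0,
$$
which has a root with $\im\nu>0$. Now mollify $W$ near $r=1$. The coefficients of the first order system for $(p,r(W-\nu)^{-2}p')$ converge in $L^1([1/2,2])$, locally uniformly in $\im\nu>0$. The matching determinant therefore converges locally uniformly as well. By Hurwitz's theorem, the root persists for some $W\in C_c^\infty$, which we now fix.

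Up to a compact operator, $\cL_0$ equals $Z\mapsto-iWZ-(Z^h\cdot\nabla_hW)e_3$. The latter is triangular, with spectrum on the imaginary axis. By the analytic Fredholm theorem, the spectrum of $\cL_0$ in the right half plane consists of isolated eigenvalues of finite multiplicity. Choose $\gamma\in\,]0,\im\nu[$ such that $\tilde\cL=\cL_0-\gamma$ has no spectrum on the imaginary axis. Let $P_+$ and $P_-$ be its unstable and stable spectral projections, and define
$$
(\cM Z|Z)=\int_0^\infty\big(\|e^{-s\tilde\cL}P_+Z\|^2-\|e^{s\tilde\cL}P_-Z\|^2\big)ds .
$$
Then $2\re(\cM\tilde\cL Z|Z)=\|P_+Z\|^2+\|P_-Z\|^2\ge\frac12\|Z\|^2$, which is the first inequality.

The conjugate of $\cL_0$ by a translation depends smoothly on the translation, in operator norm. By the holomorphic functional calculus, the same is true of $P_+$ and $\cM$. Their commutators with $\nabla_h$ are thus bounded. Since $P_+$ has finite rank, the range of $P_+^*$ lies in $H^1$, and $P_+\nabla_h$ is bounded. The second inequality now follows from an integration by parts and from
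$$
-(\cM Z|Z)\ge c\|Z\|^2-C\|P_+Z\|^2 .
$$
Finally, the eigenfunction $Z$ constructed above satisfies $(\cM Z|Z)>0$. It is of the form $(\nabla_h,i)\times\Psi$ with $\Psi\in H^1$, and we approximate $\Psi$ by a Schwartz field.
\end{proof}

Let $\cU$ be the set of divergence free Schwartz fields $w$ such that $e^{|D_3|}w$ is smooth and
$$
\|w^3(\cdot,0)-W\|_{C^1}<\delta_3,\qquad\|w\|_{C^3}<C_1 .
$$
Here $\delta_3$ is small in terms of $\|\cM\|$, and $C_1$ is so large that $\cU$ is not empty. For instance one can take $w^3=f(x_h)e^{-y^2}$ and $w^h=-\nabla_h\Delta_h^{-1}\partial_yw^3$, where $f$ is close to $W$ in $C^1$ and $\wh f$ vanishes near the origin. From now on, the constants $c$ and $C$ are uniform in $w\in\cU$. The terms $o(1)$ and the required smallness of $\e$ may depend on $w$.

For $w\in\cU$, let $U$ be the solution of $(NS)$ with data $A(\e w^h,w^3)(x_h,\e x_3)$. We apply Lemma \ref{lemapp} with
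$$
\uv=0,\quad T=\rho=1,\quad\tau=(1-t/2)/\e,\quad m_3=A,\quad m_h=2\e A,
$$
for which $\kappa\to0$. We find that $U$ is smooth on $[0,1]$, with
\begin{equation}\label{back}
\begin{gathered}
\|U\|_{C^3}\le CA,\qquad\|U^h\|_{C^2}+\|\partial_3U\|_{C^2}=o(1),\\
\|A^{-1}U^3(t,\cdot,0)-W\|_{C^1}\le\delta_3+Ct+o(1).
\end{gathered}
\end{equation}
Moreover $A^{-1}U^3$, $A^{-1}\nabla U$ and $U^h$, as functions of $y=\e x_3$, extend holomorphically to $|\im y|\le1/4$, with bounds independent of $\e$.

\begin{lemma}\label{lemlin}
There is $t_0\in\,]0,1]$ such that, for $w\in\cU$ and small $\e$, the solution of \eqref{lin} with data
$$
z_0=\curl\big(\Psi(x_h)e^{ix_3-\e x_3^2/2}\big)
$$
satisfies $\|z(t_0)\|_{L^2}\ge ce^{\gamma At_0}\|z_0\|_{L^2}$.
\end{lemma}

\begin{proof}
We localize in $(x_3,k)$ by means of Hermite functions. Let $\Pi_m$ be the orthogonal projection of $L^2(\R^3)$ onto the functions $e^{ix_3-\e x_3^2/2}P(x_3)$, where $P$ is a polynomial of degree at most $m$ with coefficients in $H$. The operators $\e x_3$ and $D_3-1$ map the range of $\Pi_m$ into that of $\Pi_{m+1}$, with norm at most $\sqrt{2\e(m+1)}$. Let $N=\lceil A\rceil$, so that $\e N\to0$.

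Let $b$ be an operator valued function which is bounded on $\R$, and holomorphic and bounded on the disc of radius $1/4$ around $0$. Its Taylor remainder of order $d$ is at most $C_b(16|s|)^d$ at every real point $s$. Hence, if $B=b(\e x_3)$ or $B=b(D_3-1)$, and $m+d\le3N$, then
\begin{equation}\label{taylor}
\|(B-b(0))\Pi_m\|\le C_bq,\qquad\|(I-\Pi_{m+d})B\Pi_m\|\le C_bq^{d+1},
\end{equation}
where $q=C\sqrt{\e N}\to0$. This applies to multiplication by $A^{-1}U^3$, $A^{-1}\nabla U$ and $U^h$. It also applies to $\PP$, whose symbol is holomorphic for $|k-1|\le1/4$, with bounds uniform in $\zeta$.

Write \eqref{lin} as $\partial_tz-\Delta_hz=A\cK z-U^h\cdot\nabla_hz$, where
$$
A\cK z=\partial_3^2z-U^3\partial_3z-(2\PP-I)(z\cdot\nabla U).
$$
By \eqref{back} and \eqref{taylor},
\begin{equation}\label{close}
\|(\cK-\cL_0)\Pi_N\|\le C(\delta_3+t)+o(1).
\end{equation}
Insert $\Pi_{m+\lfloor d/2\rfloor}$ between the factors $\PP$ and $\nabla U$, and use \eqref{taylor} again. For $0\le m,d\le N$ and small $\e$, we obtain
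\begin{equation}\label{offdiag}
\|(I-\Pi_{m+d})\cK\Pi_m\|+\|(I-\Pi_{m+d})U^h\Pi_m\|\le Ce^{-2d}.
\end{equation}

Let $z^N$ be the Galerkin approximation defined by
$$
\partial_tz^N-\Delta_hz^N=\Pi_N(A\cK z^N-U^h\cdot\nabla_hz^N),\qquad z^N(0)=z_0=\Pi_1z_0 .
$$
The operator $\cM$ acts only on $x_h$, so it commutes with $\Pi_N$. If $\delta_3$ and $t_0$ are small, Lemma \ref{lemjet} and \eqref{close} give, for $t\le t_0$,
$$
\frac12\frac d{dt}(\cM z^N|z^N)\ge\gamma A(\cM z^N|z^N)+\Big(\frac A8-C\Big)\|z^N\|^2\ge\gamma A(\cM z^N|z^N).
$$
Here the term containing $U^h$ has been absorbed by $c\|\nabla_hz^N\|^2$. Since $z_0$ equals $Z_0e^{ix_3-\e x_3^2/2}$ up to a relative error $O(\sqrt\e)$, we have $(\cM z_0|z_0)\ge c\|z_0\|^2$. Therefore $\|z^N(t_0)\|\ge ce^{\gamma At_0}\|z_0\|$.

It remains to compare $z^N$ with $z$. Let $\Theta=\sum_{j\le N}e^j(\Pi_j-\Pi_{j-1})$, with $\Pi_{-1}=0$. By \eqref{offdiag}, the $(j,m)$ blocks of $\Theta\cK\Theta^{-1}$ and $\Theta U^h\Theta^{-1}$ are $O(e^{-|j-m|})$. These operators are thus bounded on the range of $\Pi_N$, and the energy estimate gives
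$$
\|\Theta z^N(t)\|^2+\int_0^t\|\Theta\nabla_hz^N\|^2ds\le Ce^{CAt}\|z_0\|^2 .
$$
By \eqref{offdiag} once more, $z^N$ solves \eqref{lin} up to an error of $L^2$ norm at most $Ce^{-N}(A\|\Theta z^N\|+\|\Theta\nabla_hz^N\|)$. The $L^2$ estimate for \eqref{lin} yields
$$
\|(z-z^N)(t_0)\|\le CAe^{CAt_0-N}\|z_0\|\le\|z_0\|
$$
if $Ct_0\le1/2$ and $\e$ is small.
\end{proof}

We now pass to the nonlinear equation. Set $\lambda=\gamma/2$.

\begin{lemma}\label{lemnl}
For $w\in\cU$ and small $\e$, there are $z_0'\in\{\re z_0,\im z_0\}$ and a real number $\sigma$ with $|\sigma|\le\e^{-2}e^{-\lambda At_0}$ such that the following holds. The solution $u$ of $(NS)$ with data $U(0)+A^{1/2}\sigma z_0'$ is smooth up to some time $t'\le t_0$, and $\|u^h(t')\|_{L^\infty}>A^{1/8}$.
\end{lemma}

\begin{proof}
\emph{Step 1: estimates in H\"older spaces.} Let $\alpha=1/20$ and
$$
\|f\|_*=\|f\|_{C^\alpha}+A^{-1/2}\|f\|_{C^{1+\alpha}} .
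$$
The difference $z=u-U$ solves
$$
\partial_tz+U\cdot\nabla z-\Delta z=G:=-(2\PP-I)(z\cdot\nabla U)-\PP\dive(z\otimes z).
$$
We have $\|\PP\dive(a\otimes b)\|_{C^\alpha}\lesssim A^{1/2}\|a\|_*\|b\|_*$. For every integer $Q\ge1$, a Littlewood--Paley decomposition cut at frequency $2^{-Q}$ gives
$$
\|\PP\dive F\|_{C^\alpha}\lesssim Q\|\dive F\|_{C^\alpha}+2^{-Q}\|F\|_{L^\infty}.
$$
Since $z\cdot\nabla U=z^h\cdot\nabla_hU+z^3\partial_3U$, we infer from \eqref{back} that
\begin{equation}\label{G}
\|(2\PP-I)(z\cdot\nabla U)\|_{C^\alpha}\lesssim Q\big(A\|z^h\|_{C^\alpha}+\|z\|_{C^\alpha}\big)+2^{-Q}A\|z\|_{L^\infty}.
\end{equation}

Consider the propagator of $\partial_t+U\cdot\nabla-\Delta$ over a time $t\le1$. It is bounded on $C^j$ by $Ce^{CAt}$ for $j\le2$, and from $C^j$ to $C^{j+1}$ by $Ct^{-1/2}e^{CAt}$ for $j\le1$. This follows from the maximum principle, applied to $\sum_{i\le j}|\nabla^if|^2$ and to the same quantity plus $t|\nabla^{j+1}f|^2$. We interpolate, and then use \eqref{G} with $Q=1$ and Gronwall's lemma. For some constant $\mu$, the propagator $S$ of \eqref{lin} on divergence free fields satisfies
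\begin{equation}\label{S}
\|S(t,s)f\|_*\lesssim e^{\mu A(t-s)}\min\Big\{\Big(1+\frac1{\sqrt{A(t-s)}}\Big)\|f\|_{C^\alpha},\ \|f\|_{C^{1+\alpha}}\Big\}.
\end{equation}

\emph{Step 2: growth of the full perturbation.} The field $Z=A^{-1/2}z$ solves $Z=\sigma Z_1+\cB(Z,Z)$, where
$$
Z_1=S(t,0)z_0',\qquad\cB(a,b)=-A^{1/2}\int_0^tS(t,s)\PP\dive(a\otimes b)\,ds .
$$
By Lemma \ref{lemlin}, we can choose $z_0'$ so that $\|Z_1(t_0)\|_{L^2}\ge ce^{\gamma At_0}\|z_0\|_{L^2}$. The energy identities give
$$
\frac d{dt}\|Z_1\|_{L^2}\le\|\nabla U\|_{L^2}\|Z_1\|_{L^\infty},\qquad\int_0^1\|\nabla U\|_{L^2}dt\le\|U(0)\|_{L^2}=o(\e^{-3/2}).
$$
Hence $\sup_{t\le t_0}\|Z_1\|_{L^\infty}\ge\e^2e^{\gamma At_0}$.

Fix an integer $J$ with $(J+1)\lambda\ge\mu+1$. Define
$$
Z_j=\sum_{0<i<j}\cB(Z_i,Z_{j-i})\quad(2\le j\le J),\qquad\Gamma(t)=\max_{j\le J}\|Z_j(t)\|_*^{1/j}.
$$
Let $t_*$ maximize $e^{-\lambda At}\Gamma(t)$ on $[0,t_0]$. Then $\Gamma(t_*)\ge\e^2e^{\lambda At_0}$. Let $\vartheta$ be a small constant, and set $p(t)=\vartheta e^{-\lambda A(t_*-t)}$. By the choice of $t_*$,
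$$
\|\sigma^jZ_j(t)\|_*\le p(t)^j\qquad\text{for }t\le t_*\text{ and }|\sigma|\le\vartheta/\Gamma(t_*).
$$
By \eqref{S} and the choice of $J$, the bound $\|a\|_*\|b\|_*\le p^{J+1}$ implies $\|\cB(a,b)\|_*\le Cp^{J+1}$. The sum $\sum_{j\le J}\sigma^jZ_j$ solves the equation up to terms of this type. If $\vartheta$ is small, a continuity argument therefore shows that $Z$ exists on $[0,t_*]$, with
$$
\Big\|Z-\sum_{j\le J}\sigma^jZ_j\Big\|_*\le Cp^{J+1}.
$$
The coefficients of a polynomial of degree $J$ are controlled by its supremum on $[-1,1]$. So for some $|\sigma|\le\vartheta/\Gamma(t_*)$, the sum has norm at least $c\vartheta^J$ at time $t_*$. Fixing $\vartheta$ small enough, we get for this $\sigma$
\begin{equation}\label{grow}
\|z(t)\|_*\le A^{1/2}e^{-\lambda A(t_*-t)}\quad(t\le t_*),\qquad\|z(t_*)\|_*\ge cA^{1/2}.
\end{equation}

\emph{Step 3: growth of the horizontal component.} Let $t_1$ be the first time at which
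$$
\|z(t)\|_*=A^{3/8}e^{-\lambda A(t_*-t)/2}.
$$
Such a time exists: the left side is the smaller one at $t=0$, by the bound on $\sigma$, and it is the larger one at $t_*$. Put $\mathsf m=\|z(t_1)\|_*$. Comparison with \eqref{grow} gives $e^{-\lambda A(t_*-t_1)/2}\ge A^{-1/8}$. Thus
$$
A^{1/4}\le\mathsf m\le A^{3/8},\qquad\|z(t)\|_*\le\mathsf m\,e^{-\lambda A(t_1-t)/2}\quad(t\le t_1).
$$
Let $\mathsf h=1+\sup_{t\le t_1}\|z^h\|_{L^\infty}$. The exponential bound implies that $A\int_0^{t_1}\|z^h\|_{L^\infty}dt\lesssim\mathsf h\log A$. We shall also use the interpolation inequality
$$
\|f\|_{C^\alpha}\lesssim A^\alpha\|f\|_{L^\infty}+A^{-1/2}\|f\|_* .
$$
The maximum principle, and \eqref{G} with $2^Q$ comparable to $A$, give
$$
\sup_{t\le t_1}\|z\|_{L^\infty}\lesssim1+\int_0^{t_1}\|G\|_{C^\alpha}dt\lesssim A^\alpha(\log A)^2\mathsf h+A^{-1/8}\mathsf m .
$$
If $t_1<1/A$, then \eqref{S} would give $\mathsf m\lesssim\|z(0)\|_{C^{1+\alpha}}+A^{-1/2}\mathsf m^2$, which is impossible. So we may apply \eqref{S} on $[t_1-1/A,t_1]$, and we obtain
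$$
\mathsf m\lesssim\|z(t_1-1/A)\|_{C^\alpha}+A^{-1/2}\mathsf m^2\lesssim A^{2\alpha}(\log A)^2\mathsf h+A^{\alpha-1/8}\mathsf m .
$$
Hence $\mathsf h\gtrsim A^{3/20}(\log A)^{-2}$. Since $U^h=o(1)$, the lemma follows.
\end{proof}

\noindent{\bf Conclusion of the proof of Theorem \ref{thsharp}.} Take $C_0=6/(\lambda t_0)$. Let $\mathcal F$ be the Fr\'echet space of divergence free Schwartz fields $w$ with $e^{\Phi(|D_3|)}w$ smooth. It contains $\cU$, because the assumptions imply $\Phi(k)=o(k)$.

The perturbation of Lemma \ref{lemnl} can be written $A(\e\phi_\e^h,\phi_\e^3)(x_h,\e x_3)$. The field $\phi_\e$ is divergence free, and its Fourier transform consists of polynomials in $k$ multiplied by the Gaussians $e^{-(\e k\pm1)^2/(2\e)}$. By concavity, $\Phi(|k|)\le\Phi(1/\e)(1+\e|k|)$, and moreover $\e\Phi(1/\e)\to0$. So each seminorm of $\phi_\e$ in $\mathcal F$ is at most
$$
\e^{-s}e^{3\Phi(1/\e)}e^{-\lambda At_0}\le\e^{-s}e^{-\lambda At_0/2}
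$$
for some $s$ depending on the seminorm. Thus $\phi_\e\to0$ in $\mathcal F$, and $w+\phi_\e\in\cU$ for small $\e$.

We now construct profiles $w_j\in\cU$ and closed balls $B_j\subset\mathcal F$ centered at $w_j$, starting from any $w_1\in\cU$ and any $B_1$. Given $w_j$, choose $\e_j<1/j$ so small that $w_{j+1}=w_j+\phi_{\e_j}$ belongs to $\cU$ and to the interior of $B_j$. Lemma \ref{lemnl} provides a time $t_j$. By continuous dependence on the data, its conclusion at $(\e_j,t_j)$ holds for all profiles in a ball $B_{j+1}\subset B_j$ around $w_{j+1}$, whose radius we take less than $2^{-j}$. The common point of the balls $B_j$ is the required profile. \qed

\section{The endpoint amplitude}\label{sec5}

This section contains the proof of Proposition \ref{propend}.

For (i), we return to the parameters of Section \ref{sec2}. Now $\rho$ is a constant, and $\eta$, $b_h$ and $b_3$ are comparable to $L^{-1/2}$. Since $\ell_T\ge A_\e b_3/c_2$, we have $T\ge1/\e$. On $[0,T]$ we have $\|u^{\e,h}\|_{L^\infty}\lesssim\ell^{-1}$, and
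$$
\int_0^T\|\partial_3u^{\e,3}\|_{L^\infty}dt\lesssim1+\int_0^Tm_h\ell^{-2}dt\lesssim1+\eta b_hL\lesssim1 .
$$

For (ii), suppose that $J_\e\le K$ along a sequence $\e\to0$. Set
$$
(v^\e,\theta^\e)(t,x_h,y)=(u^{\e,h},\e u^{\e,3})(t,x_h,y/\e).
$$
By the energy identity, $\theta^\e$ is bounded in $L^\infty_tL^2$ and $\nabla_h\theta^\e$ is bounded in $L^2_tL^2$. By assumption, $|v^\e|\le K/\ell$ and $\partial_y\theta^\e$ is bounded in $L^1_tL^\infty$.

Let $\varphi$ be a Schwartz function with $\wh\varphi=0$ near $\zeta=0$; such functions are dense in $H^2$. Test $(NS)$ against the divergence free field $(-\e\nabla_h\Delta_h^{-1}\partial_y\varphi,\varphi)(x_h,\e x_3)$. This gives, uniformly on bounded time intervals,
$$
\int(\theta^\e(t)-w_0^3)\varphi=\int_0^t\!\!\int\big(\theta^\e v^\e\cdot\nabla_h\varphi+(\theta^\e)^2\partial_y\varphi+\theta^\e\Delta_h\varphi\big)+O(\e^2).
$$
Along a subsequence, $\theta^\e(t)$ therefore converges weakly in $L^2$, locally uniformly in $t$. As $\theta^\e$ is bounded in $L^1_{loc}H^1_{loc}$ and in $L^\infty_tL^2$, it converges strongly in $L^2_{loc}(\R^+\times\R^3)$. We may also assume that $v^\e$ converges weakly. The limit $(v,\theta)$ obeys the same bounds on all of $\R^+$, and it solves
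$$
\partial_t\theta+\dive_h(v\theta)+\partial_y\theta^2=\Delta_h\theta,\qquad\dive_hv+\partial_y\theta=0,\qquad\theta(0)=w_0^3 .
$$

The transport term equals $v\cdot\nabla_h\theta+\theta\partial_y\theta$, which belongs to $L^1_{loc}L^2$. So the chain rule applies, and
$$
\partial_t|\theta|+\dive_h(v|\theta|)+\partial_y(\theta|\theta|)\le\Delta_h|\theta| .
$$
We test this inequality against $1$, and then against $(\ell_t^2+|x_h|^2)^{1/2}$. In both cases we insert the factor $e^{-a\langle(x_h,y)\rangle}$ and let $a\to0$. We obtain
\begin{equation}\label{moments}
\|\theta(t)\|_{L^1}\le C,\qquad\int|x_h||\theta(t)|\,dx_hdy\le C\ell_t .
\end{equation}

Let $I(t,y)=\int\theta^2dx_h$. Then
$$
\|I(t)\|_{L^\infty}\le\|\partial_yI(t)\|_{L^1}\le2\|\partial_y\theta(t)\|_{L^\infty}\|\theta(t)\|_{L^1},
$$
and the right side is integrable on $\R^+$. Thus $F=\int_0^\infty I\,dt$ is a bounded function which tends to zero at infinity. It is not identically zero, because $w_0^3\not\equiv0$. Since $\int w_0^3\,dx_h=0$, integrating the equation in $x_h$ gives
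$$
\int\theta(t)\,dx_h=-\partial_y\int_0^tI\,ds\ \longrightarrow\ -F'\ne0\quad\text{in }L^1(\R).
$$
Hence there are $c>0$ and a bounded interval $\mathcal I$ such that the integral of $|\theta(t)|$ over $\R^2\times\mathcal I$ is at least $2c$ for large $t$. By \eqref{moments}, its integral over $\{|x_h|\le C\ell_t\}\times\mathcal I$ is at least $c$, if $C$ is large. The Cauchy--Schwarz inequality then gives
$$
\int_{\mathcal I}I(t,y)\,dy\gtrsim\frac1{1+t}\qquad\text{for large }t .
$$
This contradicts the boundedness of $F$. \qed

\end{document}
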